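# A short proof, and a correction, of the dimension formula for cusp excursions in $\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a regular diagonalizable flow on $\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$ with largest expansion rate $\lambda$. Fregoli and Zheng state that the points of an unstable leaf which are not Diophantine of type $\gamma$ form a set of Hausdorff dimension $3-2\gamma/\lambda$ if $0\le\gamma<\lambda$, and the empty set if $\gamma\ge\lambda$. We compute this dimension for every $\gamma$ by a short argument based on a Siegel set and mixing. This proves their theorem for $\gamma\le\lambda/2$ and for $\gamma\ge\lambda$. For $\lambda/2<\gamma<\lambda$ their formula is false, and the same argument gives the correct one.

## 1. Introduction

Let $G=\mathrm{SL}_3(\mathbb R)$, $\Gamma=\mathrm{SL}_3(\mathbb Z)$ and $X=G/\Gamma$, with invariant probability measure $\mu$. Let $d$ be the right-invariant metric on $G$ induced by a norm on its Lie algebra. The injectivity radius at $\Lambda\in X$ is
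$$\eta(\Lambda)=\inf\{d(h,\mathrm{Id}) : h\Lambda=\Lambda,\ h\neq \mathrm{Id}\}>0 .$$

Let $(a_t)$ be a regular $\mathbb R$-diagonalizable one-parameter subgroup, that is, a conjugate of $\mathrm{diag}(e^{\lambda_1t},e^{\lambda_2t},e^{\lambda_3t})$ with $\lambda_1>\lambda_2>\lambda_3$. Let $N$ be its unstable horospherical subgroup. The expansion rates on $N$ are
$$\ell_1=\lambda_1-\lambda_2,\qquad \ell_2=\lambda_2-\lambda_3,\qquad \ell_3=\lambda:=\ell_1+\ell_2 .$$
Put $\ell_-=\min(\ell_1,\ell_2)$ and $\ell_+=\max(\ell_1,\ell_2)$. For $\gamma\ge0$, the set of points that are not Diophantine of type $\gamma$ is
$$W_\gamma=\Big\{\Lambda\in X:\ \inf_{t>0}e^{\gamma t}\eta(a_t\Lambda)=0\Big\}.$$
In the notation of [FZ], $W_\gamma=S_\gamma^c$ and $\lambda=(\alpha_0+\beta_0)(X_0)$. As there, Hausdorff dimension refers to a Riemannian metric.

### Previous results

Kleinbock and Margulis [KM2] solved the measure-theoretic shrinking-target problem, and Zheng [Z1] studied the dimension problem in rank one. In the present setting, Fregoli and Zheng [FZ, Theorem 1.2] state that, for nonempty open $U\subset N\Gamma/\Gamma$,
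$$\dim_H(W_\gamma\cap U)=3-\frac{2\gamma}{\lambda}\qquad(0\le\gamma<\lambda),\tag{$*$}$$
and that $W_\gamma\cap U=\emptyset$ for $\gamma\geq\lambda$.

Their argument develops a theory of rational points and their denominators. It splits the problem into five Diophantine cases and an exceptional one using the Bruhat decomposition, counts rational points, and builds a Cantor set. Zheng [Z2] extended this method to representations of semisimple groups, and states the same linear formula for the adjoint representation of $\mathrm{SL}_3$. I know of no other proof and of no earlier correction.

### The result

**Theorem.** *If $\gamma\ge\lambda$, then $W_\gamma=\emptyset$. If $0\le\gamma<\lambda$, then for every $\Lambda_0\in X$ and every nonempty open $U\subset N$,*
$$
\dim_H\{u\in U: u\Lambda_0\in W_\gamma\}=D(\gamma):=
\begin{cases}
3-\dfrac{2\gamma}{\lambda}, & 0\le\gamma\le\dfrac\lambda2,\\[3mm]
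2-\dfrac{2\gamma-\lambda}{\ell_+}, & \dfrac\lambda2\le\gamma\le\lambda-\dfrac{\ell_-}2,\\[3mm]
\dfrac{2(\lambda-\gamma)}{\ell_-}, & \lambda-\dfrac{\ell_-}2\le\gamma<\lambda .
\end{cases}
$$
*Moreover, $\dim_H(W_\gamma\cap O)=5+D(\gamma)$ for every nonempty open $O\subset X$.*

The map $u\mapsto u\Lambda_0$ is an immersion, so it preserves Hausdorff dimension. Thus $\Lambda_0=\Gamma$ is the setting of $(*)$.

Since $\ell_\pm<\lambda$, we have $D(\gamma)<3-2\gamma/\lambda$ whenever $\lambda/2<\gamma<\lambda$. **So $(*)$ cannot be proved as stated: for every regular flow, it holds exactly when $\gamma\le\lambda/2$.** The same applies to [FZ, Corollary 1.3]. Section 5 gives an elementary counterexample to $(*)$, independent of the Theorem, and locates the error in [FZ].

The formula for $\lambda/2<\gamma<\lambda$ is new, and so is the short proof, which treats all $0\le\gamma<\lambda$ together. The upper bound follows from the integrability of $\eta^{-\kappa}$ for $\kappa<2$ and the invariance of $\mu$. This replaces the Bruhat case analysis, the denominator formula and all the arithmetic counting. The lower bound uses essentially the boxes of [FZ, §§4, 9], together with one estimate for their mass in a cube.

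### Standard facts used

We use two textbook facts about $X$; see [BM, Chapters V and III].

**(S) Siegel set.** Write $g=kbn$, with $k\in \mathrm{SO}(3)$, $b=\mathrm{diag}(b_1,b_2,b_3)$ positive, and $n$ upper unipotent. Put $\xi_i=b_i/b_{i+1}$. Haar measure on $G$ is proportional to $\xi_1\xi_2\,dk\,d\xi_1\,d\xi_2\,dn$. The set where $\xi_1,\xi_2\le2/\sqrt3$ and $|n_{ij}|\le1/2$ for $i<j$ maps onto $X$.

**(M) Mixing (Moore, Howe–Moore).** For $\phi,\rho\in L^2(\mu)$,
$$\int\phi(a_t\Lambda)\rho(\Lambda)\,d\mu(\Lambda)\to\int\phi\,d\mu\int\rho\,d\mu\qquad(t\to\infty).$$

We also use the mass distribution principle: a set carrying a nonzero finite measure $\nu$ with $\nu(B(x,r))\le Cr^\sigma$ has dimension at least $\sigma$. Finally, $\dim_H(B\times E)=m+\dim_HE$ when $B$ is a ball in $\mathbb R^m$. See [F, Chapters 4 and 7].

We write $f\ll g$ for $f\le Cg$, and $f\asymp g$ for $f\ll g\ll f$. Constants may depend on the flow, on $\Lambda_0$, and on fixed exponents and compact sets. They never depend on the time or the scale.

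## 2. Preliminaries

### First reductions

Conjugation by $g$ maps the stabilizer of $\Lambda$ onto that of $g\Lambda$, and multiplies lengths of curves in $G$ by at most $\|\mathrm{Ad}\,g\|$. Hence
$$\eta(g\Lambda)\le\|\mathrm{Ad}\,g\|\,\eta(\Lambda).\tag{1}$$
In particular, $\eta(g\Lambda)\asymp\eta(\Lambda)$ for $g$ in a compact set. This has three consequences.

* For $t>0$ we have $\eta(\Lambda)\le\|\mathrm{Ad}\,a_{-t}\|\,\eta(a_t\Lambda)\ll e^{\lambda t}\eta(a_t\Lambda)$. So $W_\gamma=\emptyset$ for $\gamma\ge\lambda$, which is the first assertion of the Theorem. From now on $\gamma<\lambda$.
* $\Lambda\in W_\gamma$ if and only if $\liminf e^{\gamma t}\eta(a_t\Lambda)=0$ as $t\to\infty$ through the integers.
* If $a_t=ga_t'g^{-1}$, then $\eta(a_tu\Lambda_0)\asymp\eta\big(a_t'(g^{-1}ug)g^{-1}\Lambda_0\big)$. As $\Lambda_0$ is arbitrary, we may assume that $a_t=\mathrm{diag}(e^{\lambda_1t},e^{\lambda_2t},e^{\lambda_3t})$.

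### Boxes

Identify $N$ with $\mathbb R^3$ by writing
$$(x_1,x_2,x_3)=\begin{pmatrix}1&x_1&x_3\\0&1&x_2\\0&0&1\end{pmatrix},\qquad xy=(x_1+y_1,\ x_2+y_2,\ x_3+y_3+x_1y_2).\tag{2}$$
Right translations preserve Lebesgue measure $|\cdot|$. Right translations by elements of a compact set are uniformly Lipschitz. The automorphism $u\mapsto a_{-t}ua_t$ multiplies $x_i$ by $e^{-\ell_it}$.

Fix a small cube $V=[-\delta,\delta]^3$ and put $V_t=a_{-t}Va_t$. This is a box with sides $2\delta e^{-\ell_it}$, and $|V_t|=e^{-2\lambda t}|V|$. Since $a_tV_tq=Va_tq$, (1) gives
$$\eta(a_tu\Lambda_0)\asymp\eta(a_tq\Lambda_0)\qquad(q\in N,\ u\in V_tq).\tag{3}$$

### The exponent

For $A\ge0$ put
$$F(A)=2(\lambda-\gamma)+\sum_{i=1}^3\max(0,A-\ell_i).$$
Cutting $e^{2(\lambda-\gamma)t}$ copies of $V_t$ into pieces of size at most $e^{-At}$ produces about $e^{F(A)t}$ pieces.

The three expressions in the Theorem are, in order, the values of $F(A)/A$ at $A=\lambda,\ell_+,\ell_-$. As functions of $\gamma$ they have slopes $-2/\lambda>-2/\ell_+\ge-2/\ell_-$, and consecutive ones agree at the stated endpoints. So $D(\gamma)$ is their minimum. In fact
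$$D(\gamma)=\min_{A>0}F(A)/A.\tag{4}$$
Indeed, the piecewise linear function $F(A)-D(\gamma)A$ is nonnegative at $0$ and at its break points $\ell_i$, and its final slope is $3-D(\gamma)\ge0$.

### From $X$ to an unstable leaf

Let $P$ be the group of lower triangular matrices in $G$ with positive diagonal. The map
$$\pi:P\times N\to X,\qquad\pi(p,u)=pu\Lambda_0,$$
is a local diffeomorphism. It therefore sends the product of Haar measures $dp\,du$, restricted to any compact set, to a measure with bounded density with respect to $\mu$.

For $t\ge0$, the map $p\mapsto a_tpa_{-t}$ fixes the diagonal entries of $p$ and shrinks the others. By (1), for $p$ in a compact subset of $P$,
$$\eta(a_tp\Lambda)\asymp\eta(a_t\Lambda)\qquad(t\ge0,\ \Lambda\in X).\tag{5}$$
Thus $\pi^{-1}(W_\gamma)=P\times\{u:u\Lambda_0\in W_\gamma\}$. Since $\dim P=5$ and $\Lambda_0$ is arbitrary, the last assertion of the Theorem follows from the formula on $N$, by covering $O$ with countably many product charts.

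It remains to prove the formula on $N$. The next lemma carries (S) and (M) over to $N$. Its ideas are standard: part (a) uses a cusp volume estimate as in [KM2], and part (b) is Margulis's thickening argument, as in [KM1].

**Lemma 1.**

(a) *If $0<\kappa<2$ and $L\subset N$ is compact, then $\int_L\eta(a_tu\Lambda_0)^{-\kappa}\,du\ll1$ for all $t\ge0$.*

(b) *If $Y\subset X$ is compact with $\mu(\partial Y)=0$, and $f\in C_c(N)$, then*
$$\int f(u)\,\mathbf 1_Y(a_tu\Lambda_0)\,du\to\mu(Y)\int f\qquad(t\to\infty).$$

*Proof.* (a) On the Siegel set, $k$, $n$, $\xi_1$ and $\xi_2$ are bounded, so
$$\|\mathrm{Ad}(kbn)^{-1}\|\ll\max_{i,j}b_i/b_j\ll(\xi_1\xi_2)^{-1}.$$
By (1), $\eta(kbn\Gamma)\gg\xi_1\xi_2\,\eta(\Gamma)$. Hence (S) gives
$$\int_X\eta^{-\kappa}\,d\mu\ll\Big(\int_0^{2/\sqrt3}\xi^{1-\kappa}\,d\xi\Big)^2<\infty .$$
Fix a compact neighbourhood $\Omega$ of the identity in $P$. By (5), the bounded density noted above, and the invariance of $\mu$,
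$$\int_L\eta(a_tu\Lambda_0)^{-\kappa}du\ll\int_{\Omega\times L}\eta(a_tpu\Lambda_0)^{-\kappa}dp\,du\ll\int_X\eta(a_t\Lambda)^{-\kappa}d\mu=\int_X\eta^{-\kappa}d\mu .$$

(b) We may assume $f\ge0$. By approximating $\mathbf 1_Y$ from above and below, it suffices to prove the analogous statement for $\phi\in C_c(X)$.

Given $\varepsilon>0$, uniform continuity of $\phi$ lets us take $\Omega$ so small that $|\phi(a_tp\Lambda)-\phi(a_t\Lambda)|\le\varepsilon$ for all $p\in\Omega$, $\Lambda\in X$ and $t\ge0$. Normalize $dp$ to give $\Omega$ mass $1$. The image under $\pi$ of $f(u)\,dp\,du$ on $\Omega\times N$ is $\rho\,d\mu$, where $\rho$ is bounded and $\int\rho\,d\mu=\int f$. So $\int f(u)\phi(a_tu\Lambda_0)\,du$ is within $\varepsilon\int f$ of $\int\phi(a_t\Lambda)\rho(\Lambda)\,d\mu$. By (M), the latter tends to $\int\phi\,d\mu\int f$. ∎

## 3. The upper bound

Fix a compact set $L\subset N$ and $0<\kappa<2$. For $t\in\mathbb N$ let
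$$E_t=\{u\in L:\eta(a_tu\Lambda_0)\le e^{-\gamma t}\}.$$
Every $u\in L$ with $u\Lambda_0\in W_\gamma$ lies in infinitely many $E_t$.

Choose a maximal family of disjoint boxes $V_tq$ with $q\in E_t$, and let $n_t$ be their number. They lie in the compact set $VL$, and by (3) we have $\eta(a_tu\Lambda_0)\ll e^{-\gamma t}$ on each of them. Lemma 1(a) gives $n_t|V_t|e^{\kappa\gamma t}\ll1$, that is,
$$n_t\ll e^{(2\lambda-\kappa\gamma)t}.$$

By maximality, the $n_t$ sets $V_t^{-1}V_tq$ cover $E_t$. The set $V_t^{-1}V_t=a_{-t}V^{-1}Va_t$ lies in a box with sides $O(e^{-\ell_it})$. Fix $A>0$, cut this box into pieces with all sides at most $e^{-At}$, and translate the pieces by the points $q$. This covers $E_t$ by
$$\ll n_t\prod_{i=1}^3\max\big(1,e^{(A-\ell_i)t}\big)\ll e^{(F(A)+(2-\kappa)\gamma)t}$$
sets of diameter $O(e^{-At})$.

If $\sigma A>F(A)+(2-\kappa)\gamma$, the $\sigma$-th powers of these diameters have a finite sum over all $t\in\mathbb N$. So $\limsup E_t$ has zero $\sigma$-dimensional Hausdorff measure. Let $\kappa\to2$, minimize over $A$ using (4), and exhaust $N$ by compact sets. We obtain
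$$\dim_H\{u\in N:u\Lambda_0\in W_\gamma\}\le D(\gamma).\qquad∎$$

## 4. The lower bound

We use an elementary variant of the Frostman-type lemma of Persson and Reeve [PR], and include its proof. Cubes are closed and axis-parallel, and $r(I)$ denotes the side length of a cube $I$.

**Lemma 2.** *Let $I_0\subset\mathbb R^3$ be a cube and let $0<D\le3$. For $t\in\mathbb N$, let $g_t\ge0$ be a locally Riemann integrable function that vanishes outside a closed set $K_t$. Suppose that*

(i) *$\int fg_t\to\int f$ for every $f\in C_c(\mathbb R^3)$;*

(ii) *$\int_Ig_t\le C\,r(I)^D$ for all $t$ and all cubes $I\subset I_0$.*

*Then $\dim_H(I_0\cap\limsup K_t)\ge D$.*

*Proof.* By approximation from above and below, (i) holds for all compactly supported Riemann integrable $f$. Fix $0<\sigma<D$. Call a Riemann integrable function $f\ge0$ on $I_0$ *good* if
$$\int_{I_0}f>1\qquad\text{and}\qquad\int_If<M\,r(I)^\sigma\ \text{ for every dyadic subcube }I\subseteq I_0 .$$
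Here $M$ is fixed so large that the constant function $f_0=2/|I_0|$ is good.

If $f$ is good, then $fg_t$ is good for all large $t$. Indeed, by (ii),
$$\int_Ifg_t\le C\|f\|_\infty\, r(I)^D<M\,r(I)^\sigma$$
once $r(I)$ is below a threshold independent of $t$. Only finitely many strict inequalities remain, and by (i) they hold for large $t$.

So there are $t_1<t_2<\cdots$ such that every $f_k=f_0g_{t_1}\cdots g_{t_k}$ is good. Let $\nu$ be a weak limit point of the measures $f_k\,du$ on $I_0$. It is finite, has mass at least $1$, and is supported on $I_0\cap\bigcap_kK_{t_k}$. An open ball of radius $r\le r(I_0)$ meets $O(1)$ dyadic subcubes with side in $(r/2,r]$, so its $\nu$-measure is $O(r^\sigma)$. Apply the mass distribution principle and let $\sigma\to D$. ∎

Now fix $0<\gamma<\lambda$ and a cube $I_0\subset U$ of side at most $1$. For $t\in\mathbb N$ put
$$\theta=1-\gamma/\lambda,\qquad s=\theta t,\qquad\text{so that}\quad\lambda(t-s)=\gamma t .$$

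Take the cube $V$ and a closed ball $\Omega$ about the identity in $P$ so small that $(v,p)\mapsto vp\Gamma$ is a diffeomorphism from a neighbourhood of $V\times\Omega$ onto an open subset of $X$. Then $Y=V\Omega\Gamma/\Gamma$ is compact, $\mu(Y)>0$ and $\mu(\partial Y)=0$. Let
$$Q_s=\{q\in N:a_sq\Lambda_0\in\Omega\Gamma/\Gamma\}.$$
If $u=(a_{-s}va_s)q$, then $a_su\Lambda_0=v\,a_sq\Lambda_0$. Each point of $Y$ has a unique expression $vp\Gamma$, so we get a disjoint union
$$\{u\in N:a_su\Lambda_0\in Y\}=\bigsqcup_{q\in Q_s}V_sq.\tag{6}$$
In particular, $Q_s$ is locally finite. Shrink each box $V_sq$ to $V_tq$, keeping its mass, and normalize:
$$K_t=\bigsqcup_{q\in Q_s}V_tq,\qquad g_t=\frac1{\mu(Y)}\,\frac{|V_s|}{|V_t|}\,\mathbf 1_{K_t}.$$
The set $K_t$ is closed, and $g_t$ is locally Riemann integrable.

**Step 1: $\eta(a_tu\Lambda_0)\ll e^{-\gamma t}$ for $u\in K_t$.**

If $q\in Q_s$, then $a_tq\Lambda_0=b\Gamma$ with $b\in a_{t-s}\Omega$. Let $E_{31}$ be the elementary matrix with a $1$ in position $(3,1)$. Since $b$ is lower triangular, the point $b\Gamma$ is fixed by
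$$b(\mathrm{Id}+E_{31})b^{-1}=\mathrm{Id}+\frac{b_{33}}{b_{11}}E_{31},\qquad\text{where}\quad\frac{b_{33}}{b_{11}}\asymp e^{-\lambda(t-s)}=e^{-\gamma t}.$$
So $\eta(a_tq\Lambda_0)\ll e^{-\gamma t}$. By (3), the same bound holds on $V_tq$.

**Step 2: condition (i).**

Let $h_t(u)=\mu(Y)^{-1}\mathbf 1_Y(a_su\Lambda_0)$ and let $f\in C_c(N)$. By Lemma 1(b), $\int fh_t\to\int f$.

By (6), both $g_t$ and $h_t$ vanish outside the boxes $V_sq$, and both have integral $|V_s|/\mu(Y)$ on each box. The boxes that meet the support of $f$ have bounded total volume, and their diameters tend to $0$ uniformly. Uniform continuity of $f$ therefore gives $\int f(g_t-h_t)\to0$.

**Step 3: condition (ii), with $D=D(\gamma)$.**

Let $I\subset I_0$ be a cube of side $r$, and pick $u_0\in I$. If $V_tq$ meets $I$, then $q\in V_s^{-1}I$. So $q$ lies in a fixed compact set, and $V_sq\subset V_sV_s^{-1}I$.

The $i$-th coordinate is $O(e^{-\ell_is})$ on $V_sV_s^{-1}$, and $O(r)$ on $Iu_0^{-1}$. When we multiply these two sets, the cross term $x_1y_2$ in (2) is $O(r)$. Hence $|V_sV_s^{-1}I|\ll\prod_i\max(r,e^{-\ell_is})$. Since the boxes $V_sq$ are disjoint,
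$$\#\{q\in Q_s:V_tq\cap I\ne\emptyset\}\ll|V_s|^{-1}\prod_{i=1}^3\max(r,e^{-\ell_is}).$$
For each such $q$ the set $Iq^{-1}$ has diameter $O(r)$, so
$$|V_tq\cap I|=|V_t\cap Iq^{-1}|\ll|V_t|\prod_{i=1}^3\min(1,re^{\ell_it}).$$
Together these give
$$\int_Ig_t\ll\prod_{i=1}^3\Big[\max(r,e^{-\ell_is})\,\min(1,re^{\ell_it})\Big].\tag{7}$$

*Suppose $r\le e^{-\lambda s}$.* Then the $i$-th maximum is $e^{-\ell_is}$, and these three numbers have product $e^{-2(\lambda-\gamma)t}$. Write $r=e^{-At}$. The right side of (7) equals $e^{-F(A)t}$, which is at most $r^{D(\gamma)}$ by (4).

*Suppose $r>e^{-\lambda s}$.* Then the third factor in (7) equals $r$. Each of the other two factors is at most $r^\theta$:

* if $r\ge e^{-\ell_is}$, it equals $r\le r^\theta$;
* otherwise, since $\min(1,y)\le y^\theta$, it is at most $e^{-\ell_is}(re^{\ell_it})^\theta=r^\theta$.

So the right side of (7) is at most $r^{1+2\theta}=r^{3-2\gamma/\lambda}\le r^{D(\gamma)}$. This proves (ii).

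**Conclusion.** Let $0\le\gamma'<\lambda$, and apply the above with any $\gamma\in(\gamma',\lambda)$. By Step 1, $u\Lambda_0\in W_{\gamma'}$ for every $u\in\limsup K_t$. By Steps 2 and 3 and Lemma 2,
$$\dim_H\{u\in U:u\Lambda_0\in W_{\gamma'}\}\ge D(\gamma).$$
Let $\gamma\downarrow\gamma'$. Since $D$ is continuous, this gives the lower bound and completes the proof of the Theorem. ∎

## 5. The failure of the linear formula

This section is not needed for the proof.

### A direct counterexample to $(*)$

Take $a_t=\mathrm{diag}(e^t,1,e^{-t})$, so that $\lambda=2$, and let $1<\gamma<2$. Let $u=(x_1,x_2,x_3)$ lie in a fixed compact set, with $u\Gamma\in W_\gamma$. For infinitely many $t\in\mathbb N$ there is then an element $\mathrm{Id}+M\in\Gamma$ with $M\ne0$ and
$$\|a_tuMu^{-1}a_{-t}\|\le e^{-\gamma t}.$$

The $(3,1)$ entry of $uMu^{-1}$ is the integer $m=M_{31}$. The inequality shows that $|m|\ll e^{(2-\gamma)t}$ and that all other entries of $uMu^{-1}$ are $O(e^{-(\gamma-1)t})$. Hence
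$$M=m\,u^{-1}E_{31}u+O(e^{-(\gamma-1)t}),\qquad u^{-1}E_{31}u=\begin{pmatrix}x_1x_2-x_3\\-x_2\\1\end{pmatrix}\begin{pmatrix}1&x_1&x_3\end{pmatrix}.$$
Thus $\|M\|\ll e^{(2-\gamma)t}$. For large $t$ we also have $m\ne0$, because $M$ is a nonzero integer matrix. Comparing entries gives
$$(x_1,x_2,x_3)=\frac1m\,(M_{32},-M_{21},M_{33})+O(e^{-(\gamma-1)t}).$$

There are $O(e^{4(2-\gamma)t})$ choices for these four integers. So the set of such $u$ has Hausdorff dimension at most $4(2-\gamma)/(\gamma-1)$. At $\gamma=19/10$ this upper bound is $4/9$, whereas $(*)$ asserts dimension $11/10$. The Theorem gives the exact value $1/5$.

### Where the earlier argument fails

The upper bound in $(*)$ is true, but it is not sharp for $\gamma>\lambda/2$. The lower bound in [FZ] rests on their Theorem 9.2. For a nested construction in an $n$-dimensional manifold, it asserts that the limit set has dimension at least
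$$n-\limsup_{j\to\infty}\frac{\sum_{i\le j}\log\Delta_i}{\log d_{j+1}}.$$
Here $d_j$ is the largest diameter of a piece of level $j$, and $\Delta_j$ is the least density of level $j+1$ in a piece of level $j$.

In this form the assertion is false. Starting from $[0,1]$, pass from level $j$ to level $j+1$ in two steps.

1. Replace each interval by a subinterval, so short that the $\frac1{j+1}$-th powers of the new lengths sum to at most $1$.
2. Cut each new interval into many equal pieces and keep every other piece.

The first step forces the limit set to have dimension $0$. The second makes $d_{j+1}$ as small as we like, while changing $\Delta_j$ only by a bounded factor. The asserted lower bound can therefore be made equal to $1$.

In [FZ, §9] the boxes are likewise cut into cubes of their shortest side before Theorem 9.2 is applied. This tests only the scale $A=\lambda$ in (4). For $\gamma>\lambda/2$, a cover at the scale of a longer side is more efficient. The need to test every side length is familiar from the work of Wang and Wu [WW] on limsup sets of rectangles.

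## References

[BM] M. B. Bekka and M. Mayer, *Ergodic Theory and Topological Dynamics of Group Actions on Homogeneous Spaces*, London Math. Soc. Lecture Note Series 269, Cambridge University Press, 2000.

[F] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 3rd ed., Wiley, 2014.

[FZ] R. Fregoli and C. Zheng, *A shrinking-target problem in the space of unimodular lattices in the three dimensional Euclidean space*, arXiv:2210.12508.

[KM1] D. Kleinbock and G. Margulis, *Bounded orbits of nonquasiunipotent flows on homogeneous spaces*, Amer. Math. Soc. Transl. (2) 171 (1996), 141–172.

[KM2] D. Kleinbock and G. Margulis, *Logarithm laws for flows on homogeneous spaces*, Invent. Math. 138 (1999), 451–494.

[PR] T. Persson and H. W. J. Reeve, *A Frostman type lemma for sets with large intersections, and an application to Diophantine approximation*, arXiv:1302.0954.

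[WW] B. Wang and J. Wu, *Mass transference principle from rectangles to rectangles in Diophantine approximation*, arXiv:1909.00924.

[Z1] C. Zheng, *A shrinking target problem with target at infinity in rank one homogeneous spaces*, arXiv:1610.01870.

[Z2] C. Zheng, *A shrinking target problem in homogeneous spaces of semisimple algebraic groups*, arXiv:2312.09155.
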